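\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Lo}[1]{L^{#1}_\omega}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Stochastic nonlinear Schr\"odinger equations:\\[2pt]
global existence under large spatially dependent noise}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
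\end{center}
\bigskip

\begin{quote}
{\small{\bf Abstract.} Barbu, R\"ockner and Zhang showed that a large non-conservative
multiplicative noise prevents blow-up for the focusing nonlinear Schr\"odinger equation
with high probability. For spatially dependent noise their result is confined to bounded
time intervals. We prove it on the whole half-line, for all $H^1$ data and all powers up
to and including the energy-critical one. The noise may be infinite dimensional, its
coefficients need only be bounded and Lipschitz, and its large part may itself depend on
space, provided that its real part does not average to zero along line segments. The
solution decays exponentially, and below the critical power the probability of blow-up is
bounded by an explicit negative power of the noise intensity. We also treat smooth
spatially homogeneous noise, for data with an arbitrarily small polynomial weight. In the
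mass-critical case it suffices that the real part of the noise is nonzero almost
everywhere.}
\end{quote}

\section{Introduction and main results.}

The subject of this paper is the equation
\begin{equation}\label{snls}
\begin{split}
 &i\,dX=\Delta X\,dt+\lambda|X|^{\al-1}X\,dt-i\mu X\,dt+iX\,dW,\qquad t>0,\ \xi\in\R^d,\\
 &X(0)=x\in H^1 .
\end{split}
\end{equation}
Here $\lambda=\pm1$, the focusing case being $\lambda=1$, and throughout
\begin{equation}\label{range}
 1<\al<\infty\quad(d=1,2),\qquad 1<\al\le 1+\frac4{d-2}\quad(d\ge3).
\end{equation}
The power $\al=1+4/(d-2)$ is called \emph{energy-critical}, and all the others
\emph{energy-subcritical}. The noise and the drift correction are
\[
 W(t,\xi)=\sum_{j\ge1}\phi_j(\xi)\beta_j(t),\qquad
 \mu=\frac12\sum_{j\ge1}|\phi_j|^2 ,
\]
where the $\phi_j$ are complex valued and the $\beta_j$ are independent real Brownian
motions with augmented filtration $(\F_t)$. This choice of $\mu$ makes the mass
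$|X(t)|_2^2$ a local martingale, as in the theory of continuous quantum measurement
\cite{BG09}.\footnote{The factor $\frac12$ is needed for this and is the normalization of
\cite{HRZ19,SZZ25}. It is missing in the arXiv version of \cite{BRZ17}.} We regard
$\phi=(\phi_j)$ as a map from $\R^d$ into $\ell^2$, write $|\cdot|$ for the norm of $\ell^2$,
and put $b\cdot c=\sum_j b_jc_j$. The norm of $L^p(\R^d)$ is $|\cdot|_p$.

\begin{definition}\label{def}
Let $\tau$ be a finite stopping time. A solution of \eqref{snls} on $[0,\tau]$ is a
continuous adapted $H^1$-valued process such that, almost surely,
\[
 X(t)=x-\int_0^t\big(i\Delta X+\mu X+i\lambda|X|^{\al-1}X\big)\,ds+\int_0^tX\,dW
 \quad\text{in }H^{-1},\quad 0\le t\le\tau .
\]
\end{definition}

Under Assumption (H0) below there is a unique solution on a maximal interval $[0,\tau^*)$;
see Proposition \ref{maximal}. Blow-up is the event $\{\tau^*<\infty\}$.

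Without noise, the focusing equation has blow-up solutions as soon as $\al\ge1+4/d$
\cite{C03}. Conservative noise, that is $\re\phi=0$, can even provoke blow-up \cite{BD05}.
Barbu, R\"ockner and Zhang \cite{BRZ17} discovered that non-conservative noise acts in the
opposite direction. They take finitely many coefficients $\phi_j=\mu_j(f_j+c_j)$, where the
$f_j$ are real, smooth and asymptotically flat and $\re\mu_1\neq0$, and let $c_1\to\infty$.
For $1+4/d\le\al<1+4/(d-2)_+$ they obtain $\PP(\tau^*>T)\to1$ for each finite $T$. If all the
$f_j$ are constant, they obtain $\PP(\tau^*=\infty)\to1$.

The global statement was later strengthened to scattering by Herr, R\"ockner and Zhang
\cite{HRZ19}. Spitz, Zhang and Zhao extended it to the mass- and energy-critical powers
\cite{SZZ25}, and there are analogous results for the Zakharov system, see \cite{SZZ26}.
These global results all require the noise to be constant in space, and they give no rate of
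convergence. Constant noise can be removed by a scalar change of unknown. For spatially
dependent noise the same change produces first order terms with coefficients that grow in
time, and global Strichartz estimates for them are not expected; see the introduction of
\cite{HRZ19}. We also mention \cite{DHM26} on exponential decay of $L^2$-solutions, and
\cite{BFMZ24}, where blow-up is prevented by a superlinear noise.

Our aim is a global result for spatially dependent noise. We write $\sigma$ for the noise
intensity and always assume the following.
\begin{itemize}
\item[(H0)] $\phi=\sigma\psi+\chi$ with $\sigma\ge1$, where $\psi,\chi:\R^d\to\ell^2$ are
fixed bounded Lipschitz maps.
\end{itemize}
Our main non-degeneracy condition says that $\re\psi$ does not average to zero along line
segments.
\begin{itemize}
\item[(H1)] There are $c_0>0$ and real unit vectors $b_1,\dots,b_J\in L^2(0,1;\ell^2)$ such
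that
\[
 \max_{1\le l\le J}\int_0^1b_l(\theta)\cdot\re\psi(y+\theta y')\,d\theta\ge c_0
 \qquad\text{for all }y,y'\in\R^d .
\]
\end{itemize}
Equivalently, $0$ is not in the weak closure of the set of paths
$\theta\mapsto\re\psi(y+\theta y')$. Put
\[
 \kappa_*=\frac2{\al-1}-\frac{(d-2)_+}2 ,
\]
which is positive exactly for the energy-subcritical powers.

\begin{theorem}\label{thm1}
Assume \eqref{range}, {\rm(H0)} and {\rm(H1)}.
\begin{itemize}
\item[\rm(i)] There is $\gamma>0$ such that, for every $x\in H^1$,
\[
 \PP\Big(\tau^*=\infty\ \text{ and }\ \sup_{t\ge0}e^{\gamma\sigma^2t}|X(t)|_{H^1}<\infty\Big)
 \to1\qquad\text{as }\sigma\to\infty .
\]
\item[\rm(ii)] Let $\al$ be energy-subcritical, $0<\kappa<\kappa_*$ and $1\le r<2$. There
are $C$ and $\sigma_0$ such that, for all $x\in H^1$ and $\sigma\ge\sigma_0$,
\[
 \PP(\tau^*<\infty)\le C\big(\sigma^{-\kappa}|x|_{H^1}\big)^r .
\]
\end{itemize}
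\end{theorem}

For the cubic equation in $\R^3$, for instance, the probability of blow-up is
$O(\sigma^{-1+\epsilon})$ for every $\epsilon>0$.

\begin{remark}\label{examples}\rm
(a) (H1) holds with $J=1$ if $b\cdot\re\psi\ge c_0>0$ for some real unit vector $b\in\ell^2$.
The setting of \cite{BRZ17} is the case $\sigma=c_1$, $\psi=(\mu_1,0,0,\dots)$. Thus Theorem
\ref{thm1} replaces $[0,T]$ by $[0,\infty)$ there, adds the energy-critical power and a
rate, and asks only that the $f_j$ be bounded and Lipschitz.

(b) (H1) also holds if $\inf|\re\psi|>0$ and $\re\psi$ has a limit at infinity (at each of
$\pm\infty$ if $d=1$). This covers $\sigma$ times any noise in the class of \cite{BRZ17} for
which $\sum_j(\re\phi_j)^2$ is bounded away from zero. To see it, note that the paths in
(H1) form a relatively compact subset of $L^2(0,1;\ell^2)$. Indeed, if
$|(y_n,y_n')|\to\infty$ and the direction of $(y_n,y_n')$ converges, then
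$y_n+\theta y_n'$ tends to infinity for all but at most one $\theta$, so the paths converge
boundedly almost everywhere. The norms of the paths are bounded below, and one takes for
the $b_l$ the normalized elements of a sufficiently fine finite net.
\end{remark}

Spatially homogeneous noise need not satisfy (H1). Examples are
$\psi=(\cos\xi_1,\sin\xi_1)$ and space-time white noise convolved in space with a real
Schwartz function. They are covered by the next assumption.
\begin{itemize}
\item[(H2)] $\inf_\xi|\re\psi(\xi)|>0$ and $\psi,\chi\in C_b^{d+1}(\R^d;\ell^2)$.
\end{itemize}

\begin{theorem}\label{thm2}
Assume {\rm(H0)} and {\rm(H2)}. Let $\al$ be energy-subcritical, $0<\kappa<\kappa_*$,
$1\le r<2$ and $0<\delta\le1$. There are $C,\sigma_0,\gamma>0$ such that, for all
$\sigma\ge\sigma_0$ and all $x$ with $L:=|x|_{H^1}+|\langle\xi\rangle^\delta x|_2<\infty$,
\[
 \PP\Big(\tau^*=\infty\ \text{ and }\ \sup_{t\ge0}e^{\gamma\sigma^2t}|X(t)|_2<\infty\Big)
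 \ge1-C(\sigma^{-\kappa}L)^r .
\]
\end{theorem}

For the mass-critical power no uniform lower bound is needed. In particular the noise may
decay at infinity.

\begin{theorem}\label{thm3}
Assume {\rm(H0)} and let $\al=1+4/d$. Let $x\in H^1$, and suppose that $\re\psi\ne0$ almost
everywhere on $\{x\neq0\}$. Then $\PP(\tau^*=\infty)\to1$ as $\sigma\to\infty$.
\end{theorem}

\begin{remark}\rm
Two questions are left open. First, for $\al>1+4/d$ we do not know whether
$\inf|\re\psi|>0$ alone suffices for all $H^1$ data. Secondly, we prove no lower bound for
the probability of blow-up. The exponent $2\kappa_*$ is the one suggested by scaling when
$d\ge2$: for constant noise, the dilation that reduces $\sigma$ to $1$ multiplies
$|\nabla x|_2$ by $\sigma^{-\kappa_*}$.
\end{remark}

We do not use the rescaling transformation of \cite{BRZ16,BRZ17}, and we need no Strichartz
estimate on long intervals. On the time scale $\sigma^{-2}$ the second moment of the
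$L^2$-norm of a linear solution is conserved. We show that the moments of order less than
two contract. The reason is that a wave packet moves along a line and is multiplied by a
scalar exponential of the noise seen along that line. The contraction survives a suitably
truncated nonlinearity, and with high probability the truncation is never active.

Several tools are borrowed. Moments of small order are classical in stabilization by noise
\cite{Kh12}, and their combination with a change of measure in Lemma \ref{tilt} is familiar
from directed polymers \cite{L10}. The stochastic Strichartz estimate is due to
Brze\'zniak and Millet \cite{BM14}. Our truncation is a variant of the one by which
Sauerbrey and van Winden \cite{SW26}, building on Kato \cite{K87}, prove local
well-posedness for energy-subcritical powers; the variant also reaches the critical power.
The separate treatment of a short initial interval at the critical powers follows
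\cite{SZZ25}.

Section \ref{prelim} introduces the truncated equation and describes the initial interval.
Section \ref{linear} contains the decay estimates for the linear equation, and Section
\ref{proofs} the proofs of the three theorems. The local theory is proved in the Appendix.

\section{Preliminaries.}\label{prelim}

We measure time in units of $\sigma^{-2}$. Set
\[
 \ve=\sigma^{-2},\quad \vf=\psi+\sigma^{-1}\chi,\quad B_j(s)=\sigma\beta_j(\ve s),\quad
 u(s)=X(\ve s),\quad F(u)=|u|^{\al-1}u .
\]
Then \eqref{snls} becomes
\begin{equation}\label{equ}
 du=\big(-i\ve\Delta u-\tfrac12|\vf|^2u-i\lambda\ve F(u)\big)ds+u\,\vf\cdot dB,\qquad u(0)=x .
\end{equation}
All solutions below are measurable functionals of $B$, whose law does not depend on
$\sigma$. We may therefore keep $B$ fixed as $\sigma$ varies. From now on $\tau^*$ and
$(\F_s)$ refer to the new time. Constants are independent of $\sigma$ and of the data unless
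otherwise stated.

Let $p=\al+1$ and $\frac2q=\frac d2-\frac dp$. By \eqref{range} we have $H^1\subset L^p$ and
$2\le q<\infty$. We write $\Lo rE$ for $L^r(\Omega;E)$. For $I=[s_0,s_0+T]$ and
$k\in\{0,1\}$ put
\[
 \|w\|_{k,I}=\|w\|_{\Lo2L^\infty(I;H^k)}+\ve^{1/q}\|w\|_{\Lo2L^q(I;W^{k,p})} .
\]
Lemmas \ref{strich} and \ref{trunc} and Proposition \ref{maximal} are proved in the Appendix.

\begin{lemma}\label{strich}
Let $w_0$ be $\F_{s_0}$-measurable and let $f_1,f_2,f_3$ be progressively measurable. If the
right-hand side of \eqref{stri} is finite, then
\begin{equation}\label{lin}
 dw=\big(-i\ve\Delta w-\tfrac12|\vf|^2w+f_1+\ve f_2\big)ds+(w\vf+f_3)\cdot dB,\qquad w(s_0)=w_0,
\end{equation}
has a unique solution with paths in $C(I;H^k)$, and
\begin{equation}\label{stri}
\begin{split}
 \|w\|_{k,I}\le C_T\Big(&\|w_0\|_{\Lo2H^k}+\|f_1\|_{\Lo2L^1(I;H^k)}\\
 &+\ve^{1/q'}\|f_2\|_{\Lo2L^{q'}(I;W^{k,p'})}+\|f_3\|_{\Lo2L^2(I;\ell^2(H^k))}\Big),
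\end{split}
\end{equation}
where $C_T$ is nondecreasing in $T$.
\end{lemma}

Denote by $U(s,s_0)w_0$ the solution with $f_1=f_2=f_3=0$. This is a time-homogeneous Markov
evolution. Hence bounds for $U(s,0)$ with deterministic data extend, by conditioning, to
$U(s_0+s,s_0)$ with $\F_{s_0}$-measurable data. For $s\in I$ we have
\begin{align}
 \|U(s,s_0)w_0\|_{\Lo2L^2}&=\|w_0\|_{\Lo2L^2},\label{iso}\\
 \|\partial_jU(s,s_0)w_0-U(s,s_0)\partial_jw_0\|_{\Lo2L^2}&\le C_T\|w_0\|_{\Lo2L^2}.\label{comm}
\end{align}
The first identity is It\^o's formula. For the second, let $w=U(\cdot,s_0)w_0$. The
difference solves \eqref{lin} with zero datum, $f_1=-\frac12w\,\partial_j|\vf|^2$, $f_2=0$
and $f_3=w\,\partial_j\vf$, so \eqref{stri} applies with $k=0$.

Next we truncate the nonlinearity. For $K,R>0$ let
\[
 N_K(u)=\big|(|u|-K)_+\big|_p,\qquad \Theta(t)=\min\{1,(2-t)_+\},
\]
and define $F_{K,R}=F^1+F^2$ by
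\[
 F^1(u)=\min\{|u|,2K\}^{\al-1}u,\qquad F^2(u)=\Theta\big(N_K(u)/R\big)\big(F(u)-F^1(u)\big).
\]
Thus $F_{K,R}(u)=F(u)$ if $N_K(u)\le R$. The functional $N_K$ is $1$-Lipschitz on $L^p$, and
it decreases to $0$ as $K\to\infty$, uniformly on compact subsets of $L^p$. By the
\emph{truncated equation} we mean \eqref{equ} with $F_{K,R}$ in place of $F$. It reads
$v=U(\cdot,s_0)v(s_0)+\mathcal Dv$, where $\mathcal Dv$ solves \eqref{lin} with $w_0=0$,
$f_1=-i\lambda\ve F^1(v)$, $f_2=-i\lambda F^2(v)$ and $f_3=0$. We shall see in the Appendix
that
\begin{equation}\label{duh}
 \|\mathcal Dv\|_{k,I}\le C_T\Big(T\ve K^{\al-1}\|v\|_{\Lo2L^\infty(I;H^k)}
 +(\ve T)^{1-2/q}R^{\al-1}\,\ve^{1/q}\|v\|_{\Lo2L^q(I;W^{k,p})}\Big).
\end{equation}
The strength of the truncated nonlinearity is therefore measured by
\[
 a=\ve K^{\al-1}+\ve^{1-2/q}R^{\al-1}.
\]

\begin{lemma}\label{trunc}
There are $R_0>0$ and, for each $T>0$, a number $\bar a(T)\in(0,R_0^{\al-1}]$ with the
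following properties. Suppose that $\ve^{1-2/q}R^{\al-1}\le R_0^{\al-1}$.
\begin{itemize}
\item[\rm(i)] For each $\F_{s_0}$-measurable datum in $\Lo2H^1$, the truncated equation has a
global solution $v$, and $\|v\|_{1,I}<\infty$ for bounded $I$. Any solution defined up to a
stopping time agrees with $v$.
\item[\rm(ii)] $|v|_2^2$ is a martingale, and for $0<\delta\le1$
\[
 \|\langle\xi\rangle^\delta v(s)\|_{\Lo2L^2}\le\|\langle\xi\rangle^\delta v(s_0)\|_{\Lo2L^2}
 +2\int_{s_0}^s\|\nabla v(s')\|_{\Lo2L^2}\,ds' .
\]
The same holds for $U(\cdot,s_0)v(s_0)$.
\item[\rm(iii)] If $a\le\bar a(T)$, $k\in\{0,1\}$ and $1\le r\le2$, then
\begin{align*}
 \|v\|_{\Lo rL^\infty(I;H^k)}&\le C_T\|v(s_0)\|_{\Lo rH^k},\\
 \|v-U(\cdot,s_0)v(s_0)\|_{\Lo rL^\infty(I;H^k)}&\le C_T\,a\,\|v(s_0)\|_{\Lo rH^k}.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proposition}\label{maximal}
There are finite stopping times $\tau_n\uparrow\tau^*$ and a process $u$ on $[0,\tau^*)$ which
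solves \eqref{equ} on each $[0,\tau_n]$ and agrees there with a solution of a truncated
equation. Every solution on an interval $[0,\tau]$ agrees with $u$ and satisfies
$\tau<\tau^*$. If $\al$ is energy-subcritical, then $\sup_{s<\tau^*}|u(s)|_{H^1}=\infty$
almost surely on $\{\tau^*<\infty\}$.
\end{proposition}

Let $v$ solve a truncated equation with $v(0)=x$. We allow $K$ and $R$ to change at integer
times. Put
\begin{equation}\label{rho}
 \rho=\inf\{s\ge0:\ N_K(v(s))>R\}.
\end{equation}
For each $n$, the process $v$ solves \eqref{equ} on $[0,\rho\wedge n]$. Hence
$\rho\wedge n<\tau^*$ and $u=v$ on that interval. In particular,
\begin{equation}\label{glob}
 \tau^*=\infty\ \text{ and }\ u=v\qquad\text{on }\{\rho=\infty\}.
\end{equation}
Our main choice of parameters is
\begin{equation}\label{KR}
 K=\eta\,\sigma^{\frac2{\al-1}},\qquad R=\eta\,\sigma^{\frac2{\al-1}-\frac dp},\qquad\eta>0 .
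\end{equation}
Since $4/q=d(\al-1)/p$, it gives $a=2\eta^{\al-1}$. Moreover
$N_K(v)^p\le K^{p-m}|v|_m^m$ for $p\le m<\infty$, and so
\begin{equation}\label{inactive}
 |v|_m\le\eta\,\sigma^{\frac2{\al-1}-\frac dm}\quad\Longrightarrow\quad N_K(v)\le R .
\end{equation}

Finally we identify the limit of $u$ on bounded intervals of the new time. Let $z$ solve
\[
 dz=-\tfrac12|\psi|^2z\,ds+z\,\psi\cdot dB,\qquad z(0)=x .
\]
This is a linear equation in $H^1$ with bounded coefficients, so $z\in\Lo2C([0,T];H^1)$ for
all $T$.

\begin{lemma}\label{layer}
For all $x\in H^1$ and $T,\delta>0$,
\[
 \PP\Big(\tau^*>T,\ \sup_{s\le T}|u(s)-z(s)|_{H^1}\le\delta\Big)\to1\qquad\text{as }\sigma\to\infty .
\]
\end{lemma}

\pf{Proof} Let $I=[0,T]$ and $w=U(\cdot,0)x$. Let $P_n$ be the projection onto frequencies of
modulus at most $n$, and $z_n=P_nz$. Then $z_n$ solves \eqref{lin} with $w_0=P_nx$, $f_2=0$
and
\[
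 f_1=i\ve\Delta z_n+\tfrac12|\vf|^2z_n-\tfrac12P_n(|\psi|^2z),\qquad f_3=P_n(z\psi)-z_n\vf .
\]
By \eqref{stri} and dominated convergence,
$\lim_n\limsup_{\sigma\to\infty}\|w-z_n\|_{1,I}=0$. For fixed $n$ we have
$z_n\in\Lo2L^q(I;W^{1,p})$, and $z_n\to z$ in $\Lo2C(I;H^1)$. Therefore, as $\sigma\to\infty$,
\begin{equation}\label{wz}
 w\to z\ \text{ in }\Lo2C(I;H^1),\qquad \ve^{1/q}\|w\|_{\Lo2L^q(I;W^{1,p})}\to0 .
\end{equation}

Fix $R$ small, depending only on $T$, and let $K$ be arbitrary but fixed. For large $\sigma$
we have $a\le\bar a(T)$. The truncated solution $v=w+\mathcal Dv$ is then bounded in
$\Lo2L^\infty(I;H^1)$, and \eqref{duh} and \eqref{wz} give
$\|\mathcal Dv\|_{1,I}\le o(1)+\frac12\|\mathcal Dv\|_{1,I}$. Hence $v\to z$ in
$\Lo2C(I;H^1)$. With $\rho$ as in \eqref{rho},
\[
 \limsup_{\sigma\to\infty}\PP(\rho\le T)\le\PP\Big(\sup_{s\le T}N_K(z(s))\ge R/2\Big).
\]
The right-hand side tends to $0$ as $K\to\infty$, because $z([0,T])$ is compact in $L^p$. On
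$\{\rho>T\}$ we have $\tau^*>T$ and $u=v$ on $I$. The lemma follows. \epf

\section{Decay for the linear equation.}\label{linear}

For a bounded deterministic path $c:[0,T]\to\ell^2$, let $G_c$ solve
\[
 dG_c=G_c\big(-\tfrac12|c|^2ds+c\cdot dB\big),\qquad G_c(0)=1 .
\]
Then
\begin{equation}\label{G}
 |G_c(s)|=\exp\Big(\int_0^s\re c\cdot dB-\int_0^s|\re c|^2ds'\Big),\qquad \E|G_c(s)|^2=1 .
\end{equation}

\begin{lemma}\label{tilt}
Let $(Z,\nu)$ be a finite measure space and $(c_\zeta)_{\zeta\in Z}$ a measurable family of
such paths. Let $c_0>0$, and suppose that a real $b\in L^2(0,T;\ell^2)$ satisfies
$\int_0^T|b|^2ds=T$ and $\int_0^Tb\cdot\re c_\zeta\,ds\ge c_0T$ for all $\zeta$. Then
\[
 \E\Big(\int_Z|G_{c_\zeta}(T)|^2d\nu\Big)^{1/2}\le e^{-c_0^2T/2}\,\nu(Z)^{1/2}.
\]
\end{lemma}

\pf{Proof} Put $\Xi=\exp(c_0\int_0^Tb\cdot dB)$. Then $\E\,\Xi=e^{c_0^2T/2}$, and by \eqref{G}
\[
 \E\big[\Xi^{-1}|G_{c_\zeta}(T)|^2\big]
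 =\exp\Big(\tfrac12c_0^2T-2c_0\int_0^Tb\cdot\re c_\zeta\,ds\Big)\le e^{-3c_0^2T/2}.
\]
Insert $\Xi^{1/2}\Xi^{-1/2}$ and apply the Cauchy--Schwarz inequality. \epf

We use the short-time Fourier transform; see \cite{Gr01}. In this section $k$ denotes a
frequency. For $\zeta=(y,k)\in\R^{2d}$ let
\[
 \pi_\zeta h(\xi)=e^{ik\cdot\xi}h(\xi-y),\qquad V_hf(\zeta)=(2\pi)^{-d/2}\langle f,\pi_\zeta h\rangle .
\]
Plancherel's theorem gives
\begin{equation}\label{planch}
 \int|V_hf(y,k)|^2dk=\int|f(\xi)|^2|h(\xi-y)|^2d\xi,\qquad \|V_hf\|_{L^2(\R^{2d})}=|h|_2|f|_2 .
\end{equation}
Let $g(\xi)=\pi^{-d/4}e^{-|\xi|^2/2}$ and $g_\ell=\ell^{-d/2}g(\cdot/\ell)$.

\begin{proposition}\label{decay1}
Assume {\rm(H0)} and {\rm(H1)}. For all $T>0$ and $f\in L^2$,
\[
 \E|U(T,0)f|_2\le\big(\sqrt J\,e^{-c_0^2T/2}+C_T\,\ve^{1/3}\big)|f|_2 .
\]
\end{proposition}

\pf{Proof} By density we may take $f\in H^1$. Let $w=U(\cdot,0)f$ and $\ell=\ve^{1/3}$. For
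$\zeta=(y,k)$ put $y_s=y-2\ve sk$ and
\[
 c_\zeta(s)=\psi(y_s),\qquad \Pi_\zeta(s)=e^{i\ve|k|^2s}\pi_{(y_s,k)},\qquad
 A_\zeta(s)=(2\pi)^{-d/2}\langle w(s),\Pi_\zeta(s)g_\ell\rangle .
\]
The map $\zeta\mapsto(y_s,k)$ preserves Lebesgue measure, so
$\int|A_\zeta(s)|^2d\zeta=|w(s)|_2^2$. A direct computation shows that
\[
 (\partial_s+i\ve\Delta)\,\Pi_\zeta(s)g_\ell=i\ve\,\Pi_\zeta(s)\Delta g_\ell .
\]
Consequently
\[
 dA_\zeta=\big(-\tfrac12|c_\zeta|^2A_\zeta+e_\zeta\big)ds+(A_\zeta c_\zeta+e'_\zeta)\cdot dB,
\]
where
\begin{align*}
 (2\pi)^{d/2}e_\zeta&=\langle w,i\ve\,\Pi_\zeta\Delta g_\ell\rangle
   -\tfrac12\big\langle(|\vf|^2-|c_\zeta|^2)w,\Pi_\zeta g_\ell\big\rangle,\\
 (2\pi)^{d/2}e'_\zeta&=\big\langle(\vf-c_\zeta)w,\Pi_\zeta g_\ell\big\rangle .
\end{align*}
By (H0), both $|\vf(\xi)-\psi(y_s)|$ and $\big||\vf(\xi)|^2-|\psi(y_s)|^2\big|$ are at most
$C(|\xi-y_s|+\ve^{1/2})$. We change variables from $\zeta$ to $(y_s,k)$ and apply the first
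identity in \eqref{planch} for each fixed $y_s$. This gives
\[
 \int\big(|e_\zeta|^2+|e'_\zeta|^2\big)d\zeta\le C\big(\ve\ell^{-2}+\ell+\ve^{1/2}\big)^2|w|_2^2
 \le C\ve^{2/3}|w|_2^2 .
\]
The difference $D_\zeta=A_\zeta-G_{c_\zeta}A_\zeta(0)$ solves the same scalar equation as
$A_\zeta$, with zero datum. It\^o's formula, Gronwall's inequality and \eqref{iso} yield
$\E\int|D_\zeta(T)|^2d\zeta\le C_T\ve^{2/3}|f|_2^2$. Therefore, with
$d\nu=|A_\zeta(0)|^2d\zeta$,
\[
 \E|w(T)|_2\le\E\Big(\int|G_{c_\zeta}(T)|^2d\nu\Big)^{1/2}+C_T\ve^{1/3}|f|_2 .
\]
By (H1) we can partition $\R^{2d}$ into Borel sets $Z_1,\dots,Z_J$ such that
\[
 \int_0^Tb_l(s/T)\cdot\re c_\zeta(s)\,ds\ge c_0T\qquad\text{for }\zeta\in Z_l .
\]
Apply Lemma \ref{tilt} on each $Z_l$ and use
$\sum_l\nu(Z_l)^{1/2}\le\sqrt J\,|f|_2$. \epf

Under (H2) there may be no such finite partition. We then estimate the wave packets one at a
time and sum them in $L^1$. Write $|f|_{\Sigma_\delta}=|f|_{H^\delta}+|\langle\xi\rangle^\delta f|_2$.

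\begin{proposition}\label{decay2}
Assume {\rm(H0)} and {\rm(H2)}, and let $0<\delta\le1$. There are $C,\sigma_0,\gamma_1>0$ such
that
\[
 \E|U(s,0)f|_2\le Ce^{-\gamma_1s}|f|_{\Sigma_\delta}\qquad\text{for all }s\ge0,\ \sigma\ge\sigma_0 .
\]
\end{proposition}

\pf{Proof} For large $\sigma$ we have $|\re\vf|\ge c_1:=\frac12\inf|\re\psi|$. Let
$\ell\in(0,1]$ be a constant, to be chosen independently of $\sigma$. The dilation
$f\mapsto f(\ell\,\cdot)$ replaces $\vf$ by $\vf(\ell\,\cdot)$ and $\ve$ by $\ve'=\ve\ell^{-2}$,
and it changes the norms in the statement by bounded factors. So it suffices to treat the
dilated equation, whose flow we still call $U$. We take $\sigma$ so large that
$\ve'\le\ell$.

Let $V=V_g$ and $\|f\|_{M^1}=\int|Vf|\,d\zeta$. This is the norm of Feichtinger's algebra. It
is invariant under the $\pi_\zeta$ and lower semicontinuous on $L^2$. Since $V$ is an
isometry,
\begin{equation}\label{inv}
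 f=V^*Vf=(2\pi)^{-d/2}\int Vf(\zeta)\,\pi_\zeta g\,d\zeta ,
\end{equation}
and in particular $|f|_2\le\|f\|_{M^1}$. By \eqref{planch} and its counterpart for the Fourier
transform,
\begin{equation}\label{weight}
 \|\langle\zeta\rangle^nVf\|_{L^2(\R^{2d})}\le C_n|f|_{\Sigma_n}\qquad\text{for real }n\ge0 .
\end{equation}
We now put $n=d+1$. Then $\|f\|_{M^1}\le C|f|_{\Sigma_n}$ by the Cauchy--Schwarz inequality.

\emph{Step 1: one packet.} Fix $\zeta=(y,k)$ and let $y_s=y-2\ve'sk$. Galilean invariance
gives
\[
 U(s,0)\pi_\zeta g=e^{i\ve'|k|^2s}\pi_{(y_s,k)}w(s),
\]
where $w(0)=g$ and $w$ solves the linear equation with $\ve'$ and with the time-dependent
coefficient $\tilde\vf(s,\xi)=\vf(\ell(\xi+y_s))$. Let $c(s)=\tilde\vf(s,0)$. The difference
$w-G_cg$ solves the same equation with zero datum and the forcing
\[
 G_c\big(-i\ve'\Delta g-\tfrac12(|\tilde\vf|^2-|c|^2)g\big)ds+G_c\,g\,(\tilde\vf-c)\cdot dB .
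\]
We have $|\tilde\vf-c|\le C\ell|\xi|$, and the $\xi$-derivatives of $\tilde\vf$ of orders $1$ to
$n$ are $O(\ell)$. Hence the two coefficients of the forcing are $O(\ell|G_c|)$ in $\Sigma_n$
and $\ell^2(\Sigma_n)$, respectively. The group $e^{-i\ve's\Delta}$ is bounded on the
Hilbertian space $\Sigma_n$, uniformly for $s\le T$. Multiplication by $|\tilde\vf|^2$ and by
$\tilde\vf$ is uniformly bounded from $\Sigma_n$ to $\Sigma_n$ and to $\ell^2(\Sigma_n)$. The
mild formulation, It\^o's isometry and Gronwall's inequality therefore give
\[
 \E|w(T)-G_c(T)g|_{\Sigma_n}^2\le C_T\ell^2,
\]
with $C_T$ independent of $\zeta$ and $\ell$. By \eqref{G}, $\E|G_c(T)|\le e^{-c_1^2T/2}$. So
\[
 \E\|U(T,0)\pi_\zeta g\|_{M^1}=\E\|w(T)\|_{M^1}\le e^{-c_1^2T/2}\|g\|_{M^1}+C_T\ell .
\]
Choose first $T$ and then $\ell$ so that the right-hand side is at most $1/2$.

\emph{Step 2: summation.} The map $U(T,0):L^2\to\Lo2L^2$ is linear and bounded, so it commutes
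with the integral in \eqref{inv} when $f\in M^1$. Step 1 then yields
$\E\|U(T,0)f\|_{M^1}\le\frac12\|f\|_{M^1}$. We iterate this with the Markov property, and use
\eqref{iso} between consecutive multiples of $T$, to obtain
\[
 \E|U(s,0)f|_2\le2\cdot2^{-s/T}\|f\|_{M^1}.
\]
For $f\in\Sigma_\delta$ and $Q\ge1$ write $f=f'+f''$ with $f'=V^*(1_{|\zeta|\le Q}Vf)$. Then
\[
 \|f'\|_{M^1}\le C\int_{|\zeta|\le Q}|Vf|\,d\zeta\le CQ^d|f|_2,\qquad
 |f''|_2\le CQ^{-\delta}|f|_{\Sigma_\delta},
\]
the latter by \eqref{weight}. Hence
$\E|U(s,0)f|_2\le C(2^{-s/T}Q^d+Q^{-\delta})|f|_{\Sigma_\delta}$. Take
$Q^{d+\delta}=2^{s/T}$. \epf

\section{Proof of the main results.}\label{proofs}

\pf{Proof of Theorem \ref{thm1}} Fix $1\le r<2$. We interpolate between Proposition
\ref{decay1} and \eqref{iso}, choosing first $T$ and then $\sigma_0$ large, and obtain
\[
 \|U(T,0)f\|_{\Lo rL^2}\le\tfrac18|f|_2\qquad\text{for }\sigma\ge\sigma_0 .
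\]
Let $\mathcal H$ be $H^1$ with the equivalent norm $|f|_2+\ell\sum_j|\partial_jf|_2$. By
\eqref{comm} we can fix $\ell>0$ so small that
\[
 \|U(T,0)f\|_{\Lo r\mathcal H}\le\tfrac18|f|_{\mathcal H}+d\,\ell\,C_T|f|_2\le\tfrac14|f|_{\mathcal H}.
\]
Let $v$ solve the truncated equation with parameters \eqref{KR} and $v(0)=x$. We fix $\eta$
small, depending on $T$ and $\ell$ but not on $\sigma$ or $x$. Since $a=2\eta^{\al-1}$, Lemma
\ref{trunc}(iii) gives
\[
 \|v((n+1)T)\|_{\Lo r\mathcal H}\le\big(\tfrac14+Ca\big)\|v(nT)\|_{\Lo r\mathcal H}
 \le\tfrac12\|v(nT)\|_{\Lo r\mathcal H},\qquad n\ge0 .
\]
The same lemma controls the supremum over $[nT,(n+1)T]$. Summing over $n$, with $\gamma$
defined by $e^{\gamma T}=3/2$, we arrive at
\begin{equation}\label{main}
 \E\sup_{s\ge0}e^{r\gamma s}|v(s)|_{H^1}^r\le C|x|_{H^1}^r .
\end{equation}

Suppose first that $\al$ is energy-subcritical, and let $0<\kappa<\kappa_*$. Choose $m$ with
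\begin{equation}\label{m}
 p\le m<\frac{2d}{(d-2)_+},\qquad \frac2{\al-1}-\frac dm\ge\kappa .
\end{equation}
By \eqref{inactive}, the embedding $H^1\subset L^m$ and \eqref{main},
\[
 \PP(\rho<\infty)\le\PP\Big(\sup_{s\ge0}|v(s)|_m>\eta\sigma^\kappa\Big)\le C(\sigma^{-\kappa}|x|_{H^1})^r .
\]
In view of \eqref{glob} and \eqref{main}, this proves (ii), and also (i) for these powers.

Now let $\al$ be energy-critical and take $r=1$. In \eqref{KR} we have $R=\eta$, while
$K\to\infty$ as $\sigma\to\infty$. Fix $S>0$. Lemma \ref{layer} and the compactness of
$z([0,S])$ in $L^p$ show that
\[
 \PP\Big(\tau^*>S,\ \sup_{s\le S}N_K(u(s))<\eta\Big)\to1 .
\]
On this event $\rho>S$, for otherwise $N_K(u(\rho))=N_K(v(\rho))\ge\eta$. Since
$N_K(v)\le|v|_p$, we deduce from \eqref{main} that
\[
 \limsup_{\sigma\to\infty}\PP(\rho<\infty)
 \le\limsup_{\sigma\to\infty}\PP\Big(\sup_{s\ge S}|v(s)|_p>\eta\Big)\le Ce^{-\gamma S}|x|_{H^1}.
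\]
Let $S\to\infty$ and use \eqref{glob} and \eqref{main} again. \epf

Under (H2) the linear decay costs a weight and a fraction of a derivative. We compensate by
tightening the truncation as time grows.

\pf{Proof of Theorem \ref{thm2}} Take $m$ as in \eqref{m} and $\gamma_1,\sigma_0$ as in
Proposition \ref{decay2}. Choose $\theta\in(0,1)$ so small that
\[
 |f|_m\le C|f|_2^\theta|f|_{H^1}^{1-\theta},\qquad r(1+\theta)\le2 .
\]
Put $\Lambda=2/\theta$. Then choose $\vartheta\in(0,1)$, and after it $\gamma>0$, such that
\begin{equation}\label{par}
 (1-\vartheta)(\Lambda+\al-1)>\Lambda,\qquad \Lambda\gamma<\vartheta\gamma_1 .
\end{equation}
Fix $\eta_0>0$ with $2\eta_0^{\al-1}\le\bar a(1)$. Let $v(0)=x$, and let $v$ solve the truncated
equation whose parameters on $[n,n+1)$ are given by \eqref{KR} with
$\eta=\eta_0e^{-\gamma n}$. On this interval $a$ takes the value
$a_n=2\eta_0^{\al-1}e^{-(\al-1)\gamma n}$. Set
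\[
 h_n=v(n+1)-U(n+1,n)v(n).
\]

\emph{Step 1: polynomial bounds.} We have $\|v(n)\|_{\Lo2L^2}=|x|_2$. Let
$D_n=|x|_2+\sum_j\|\partial_jv(n)\|_{\Lo2L^2}$. By \eqref{iso}, \eqref{comm} and Lemma
\ref{trunc}(iii),
\[
 D_{n+1}\le(1+Ca_n)D_n+C|x|_2 .
\]
As $\sum_na_n<\infty$, it follows that $D_n\le C(1+n)L$, and hence
\begin{equation}\label{poly}
 \|v\|_{\Lo2L^\infty(n,n+1;H^1)}\le C(1+n)L .
\end{equation}
By Lemma \ref{trunc}(ii), the $\Lo2L^2$-norms of $\langle\xi\rangle^\delta v(n+1)$ and of
$\langle\xi\rangle^\delta U(n+1,n)v(n)$ are at most $C(1+n)^2L$. Together with Lemma
\ref{trunc}(iii) this gives
\begin{equation}\label{hn}
 \E|h_n|_{\Sigma_\delta}\le C(1+n)^2L,\qquad \E|h_n|_2\le Ca_n\,\E|v(n)|_2 .
\end{equation}

\emph{Step 2: decay of the mass.} We may assume $L>0$, and put $M_n=\E|v(n)|_2/L$. We have
\[
 v(n)=U(n,0)x+\sum_{j<n}U(n,j+1)h_j,
\]
where $h_j$ is $\F_{j+1}$-measurable. Conditioning on $\F_{j+1}$, we see from \eqref{iso} and
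Proposition \ref{decay2} that $\E|U(n,j+1)h_j|_2$ is bounded both by $\E|h_j|_2$ and by
$Ce^{-\gamma_1(n-j)}\E|h_j|_{\Sigma_\delta}$. A weighted geometric mean of these bounds and
\eqref{hn} give
\[
 M_n\le Ce^{-\gamma_1n}+C\sum_{j<n}e^{-\vartheta\gamma_1(n-j)}(1+j)^{2\vartheta}
 \big(e^{-(\al-1)\gamma j}M_j\big)^{1-\vartheta}.
\]
Suppose that $M_j\le Ae^{-\Lambda\gamma j}$ for all $j<n$. The first inequality in \eqref{par}
absorbs the factor $(1+j)^{2\vartheta}$, and the second allows us to sum over $j$. We obtain
$M_n\le C'(1+A^{1-\vartheta})e^{-\Lambda\gamma n}$, with $C'$ independent of $n$ and $A$. For
$A$ large this closes the induction. By Lemma \ref{trunc}(iii),
\begin{equation}\label{massdecay}
 \E\sup_{[n,n+1]}|v|_2\le CL\,e^{-\Lambda\gamma n}.
\end{equation}

\emph{Step 3: conclusion.} Since $r\theta+r(1-\theta)/2\le1$, H\"older's inequality,
\eqref{poly} and \eqref{massdecay} give
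\[
 \E\sup_{[n,n+1]}|v|_m^r\le C\Big(\E\sup_{[n,n+1]}|v|_2\Big)^{r\theta}
 \Big(\E\sup_{[n,n+1]}|v|_{H^1}^2\Big)^{r(1-\theta)/2}\le CL^r(1+n)^re^{-2r\gamma n}.
\]
By \eqref{inactive} and Chebyshev's inequality,
\[
 \PP(\rho<\infty)\le\sum_{n\ge0}\PP\Big(\sup_{[n,n+1]}|v|_m>\eta_0e^{-\gamma n}\sigma^\kappa\Big)
 \le C(\sigma^{-\kappa}L)^r .
\]
As $\Lambda>1$, \eqref{massdecay} also shows that $\sup_se^{\gamma s}|v(s)|_2<\infty$ almost
surely. The theorem now follows from \eqref{glob}. \epf

\pf{Proof of Theorem \ref{thm3}} Here $q=p=2+4/d$. In Steps 1 and 2 the intensity $\sigma$ is
fixed. We write $S(s)=e^{-i\ve s\Delta}$, and $\|u\|_{(s,s')}$ for the norm of $u$ in
$L^p((s,s')\times\R^d)$.

\emph{Step 1: $\|u\|_{(0,\tau^*)}=\infty$ almost surely on $\{\tau^*<\infty\}$.} Fix $T$, let
$I=[0,T]$, and for $\delta>0$ put
\[
 \rho_j=\inf\{s<\tau^*:\ \|u\|_{(0,s)}^p\ge j\delta^p\}\wedge\tau^*\wedge T .
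\]
Let $w_{j,n}$ solve \eqref{lin} on $I$ with datum $x$, $f_1=f_3=0$ and
$f_2=-i\lambda1_{[0,\rho_j\wedge\tau_n]}F(u)$. By Proposition \ref{maximal}, Lemma
\ref{trunc}(i) and H\"older's inequality, $\|w_{j,n}\|_{1,I}<\infty$. Moreover $w_{j,n}=u$ on
$[0,\rho_j\wedge\tau_n]$. Since $\|u\|_{(\rho_j,\rho_{j+1})}\le\delta$, H\"older's inequality and
\eqref{stri} give
\[
 \|w_{j+1,n}-w_{j,n}\|_{1,I}\le C_T\,\delta^{\al-1}\|w_{j+1,n}\|_{1,I}.
\]
For small $\delta$ it follows that $\|w_{j,n}\|_{1,I}\le2^jC_T|x|_{H^1}$, uniformly in $n$.
Hence $\sup_{s<\rho_j}|u(s)|_{H^1}<\infty$ almost surely, for every $j$. If $\tau^*\le T$ and
$\|u\|_{(0,\tau^*)}<\infty$, then $\rho_j=\tau^*$ for some $j$. By Proposition \ref{maximal}
this has probability zero.

\emph{Step 2: there is $m_0=m_0(d)>0$ such that $\liminf_{s\uparrow\tau^*}|u(s)|_2\ge m_0$
almost surely on $\{\tau^*<\infty\}$.} The process $|u(\cdot\wedge\tau_n)|_2^2$ is a martingale,
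so $\E[1_{s<\tau^*}|u(s)|_2^2]\le|x|_2^2$. By \eqref{detstri} and \eqref{stostri} below,
\[
 Y(s)=\int_0^s1_{s'<\tau^*}\,S(s-s')\big(-\tfrac12|\vf|^2u\,ds'+u\,\vf\cdot dB\big)
\]
has paths in $C([0,\infty);L^2)\cap L^p_{\rm loc}([0,\infty);L^p)$. For $s_1<s<\tau^*$,
\[
 u(s)=S(s-s_1)u(s_1)+\big[Y(s)-S(s-s_1)Y(s_1)\big]-i\lambda\ve\int_{s_1}^sS(s-s')F(u)\,ds' .
\]
On $\{\tau^*<\infty\}$, the norm of the bracket in $L^p((s_1,\tau^*)\times\R^d)$ tends to $0$ as
$s_1\uparrow\tau^*$, because $Y(s_1)$ converges in $L^2$. By \eqref{detstri}, the continuous
function $A(s)=\ve^{1/p}\|u\|_{(s_1,s)}$ therefore satisfies
\[
 A(s_1)=0,\qquad A(s)\le C|u(s_1)|_2+o(1)+CA(s)^\al ,
\]
where $C=C(d)$ and $o(1)$ refers to $s_1\uparrow\tau^*$. If the lower limit of $|u(s_1)|_2$ is
less than a small constant $m_0(d)$, a continuity argument shows that $A$ is bounded for a
suitable $s_1$. This contradicts Step 1.

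\emph{Step 3: conclusion.} Let $T,\delta>0$ and $E=\{\tau^*>T,\ |u(T)|_2\le\delta\}$. For $n$ and
$T'>T$, the martingale property gives
\[
 \E\big[1_{E\cap\{\tau_n>T\}}|u(T'\wedge\tau_n)|_2^2\big]\le\delta^2 .
\]
Let $n\to\infty$ and then $T'\to\infty$. Fatou's lemma and Step 2 show that
$\PP(E\cap\{\tau^*<\infty\})\le\delta^2/m_0^2$. By Lemma \ref{layer},
\begin{equation}\label{last}
 \limsup_{\sigma\to\infty}\PP(\tau^*<\infty)\le\PP\big(|z(T)|_2\ge\delta/2\big)+\delta^2/m_0^2 .
\end{equation}
Now $z(T,\xi)=G_{\psi(\xi)}(T)\,x(\xi)$, where $\psi(\xi)$ is viewed as a constant path. Since
$\psi$ is continuous, $\{\re\psi\ne0\}$ is the union of countably many disjoint Borel sets
$Z_l$, on each of which $b_l\cdot\re\psi\ge c_l>0$ for some real unit vector $b_l$. By
hypothesis $x=0$ almost everywhere outside this union. Lemma \ref{tilt} with
$d\nu=|x|^2d\xi$, together with \eqref{G}, gives for every $n$
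\[
 \E|z(T)|_2\le\sum_{l\le n}e^{-c_l^2T/2}|x|_2+\Big(\sum_{l>n}\int_{Z_l}|x|^2d\xi\Big)^{1/2}.
\]
Hence $\E|z(T)|_2\to0$ as $T\to\infty$. Let $T\to\infty$ and then $\delta\to0$ in
\eqref{last}. \epf

\section{Appendix.}

We prove here the statements on the local theory made in Section \ref{prelim}.

\pf{Proof of Lemma \ref{strich}} Let $S(s)=e^{-i\ve s\Delta}$. We use the Strichartz estimates
for the admissible pair $(q,p)$, including the endpoint $q=2$ for $d\ge3$ \cite{C03,KT98}.
After a change of the time variable they state that
\[
 w=S(\cdot-s_0)w_0+\int_{s_0}^\cdot S(\cdot-s')(f_1+\ve f_2)\,ds'
\]
lies in $C(I;H^k)$ and satisfies, with $C=C(d,p)$,
\begin{equation}\label{detstri}
\begin{split}
 &\|w\|_{L^\infty(I;H^k)}+\ve^{1/q}\|w\|_{L^q(I;W^{k,p})}\\
 &\qquad\le C\big(|w_0|_{H^k}+\|f_1\|_{L^1(I;H^k)}+\ve^{1/q'}\|f_2\|_{L^{q'}(I;W^{k,p'})}\big).
\end{split}
\end{equation}
The stochastic counterpart \cite{BM14} is
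\begin{equation}\label{stostri}
 \Big\|\int_{s_0}^\cdot S(\cdot-s')f_3(s')\cdot dB(s')\Big\|_{k,I}\le C\|f_3\|_{\Lo2L^2(I;\ell^2(H^k))}.
\end{equation}
We recall the argument. As $S$ is unitary, the $L^\infty H^k$ part and the continuity of the
paths follow from Doob's inequality. For the other part, regard the convolution as a
stochastic integral over $I$ with values in $L^q(I;W^{k,p})$. This space has martingale type
$2$, since $2\le p,q<\infty$. By \eqref{detstri}, the $j$-th integrand
$1_{\{\cdot>s'\}}S(\cdot-s')f_{3,j}(s')$ has norm at most $C\ve^{-1/q}|f_{3,j}(s')|_{H^k}$. The
Burkholder inequality in spaces of martingale type $2$ then gives \eqref{stostri}.

By (H0), \eqref{detstri} and \eqref{stostri}, the terms $-\frac12|\vf|^2w\,ds$ and
$w\vf\cdot dB$ contribute at most $C(T+T^{1/2})\|w\|_{k,I}$ to the mild form of \eqref{lin}. The
contraction principle proves the lemma for small $T$, and iteration proves it for all $T$.
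\epf

\pf{Proof of \eqref{duh}} We first show that, with $C=C(\al)$,
\begin{equation}\label{lip}
 |F^1(u)-F^1(v)|_2\le CK^{\al-1}|u-v|_2,\qquad |F^2(u)-F^2(v)|_{p'}\le CR^{\al-1}|u-v|_p .
\end{equation}
The first bound holds pointwise. The function $H=F-F^1$ on $\mathbb C$ vanishes for
$|w|\le2K$, and $|w|\le2(|w|-K)$ elsewhere. Hence $|H(w)|\le C(|w|-K)_+^\al$ and
$|DH(w)|\le C(|w|-K)_+^{\al-1}$. Since $1/p'=\al/p$, H\"older's inequality gives
\[
 |H(u)|_{p'}\le CN_K(u)^\al,\qquad
 |H(u)-H(v)|_{p'}\le C\big(N_K(u)+N_K(v)\big)^{\al-1}|u-v|_p .
\]
We may assume that $N_K(u)\le N_K(v)$ and $N_K(u)\le2R$. With $\Theta_u=\Theta(N_K(u)/R)$,
\[
 F^2(u)-F^2(v)=(\Theta_u-\Theta_v)H(u)+\Theta_v\big(H(u)-H(v)\big).
\]
Here $|\Theta_u-\Theta_v|\le|u-v|_p/R$, and $\Theta_v=0$ unless $N_K(v)\le2R$. This proves
\eqref{lip}.

Both $F^1$ and $F^2$ vanish at $0$ and commute with translations. Applying \eqref{lip} to
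difference quotients, we obtain for $k=0,1$
\[
 |F^1(u)|_{H^k}\le CK^{\al-1}|u|_{H^k},\qquad |F^2(u)|_{W^{k,p'}}\le CR^{\al-1}|u|_{W^{k,p}} .
\]
Now \eqref{duh} follows from \eqref{stri} and H\"older's inequality in time. By \eqref{lip}, the
case $k=0$ also holds with $\mathcal Dv-\mathcal Dv'$ on the left and $v-v'$ on the right.
\epf

\pf{Proof of Lemma \ref{trunc}} (i) Choose $R_0$ with $C_1R_0^{\al-1}=1/4$, where $C_1$ is the
constant in \eqref{duh} for $T=1$. For $T\le1$ so small that $C_1T\ve K^{\al-1}\le1/4$, we have
\[
 \|\mathcal Dv\|_{1,I}\le\tfrac12\|v\|_{1,I},\qquad
 \|\mathcal Dv-\mathcal Dv'\|_{0,I}\le\tfrac12\|v-v'\|_{0,I}.
\]
The Picard iterates are thus bounded in $\|\cdot\|_{1,I}$ and converge in $\|\cdot\|_{0,I}$.
Their limit $v$ solves the equation, and $\|v\|_{1,I}<\infty$ by Fatou's lemma and weak lower
semicontinuity. Lemma \ref{strich} then shows that $v$ is continuous in $H^1$. As $T$ does not
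depend on the datum, $v$ extends globally.

Let $v'$ be a solution up to a stopping time $\tau$. We stop it also when its $H^1$-norm
reaches a given level. Since $H^1\subset L^p$, we then have
$\|1_{[s_0,\tau]}v'\|_{0,I}<\infty$. The difference estimate, applied to $1_{[s_0,\tau]}v$ and
$1_{[s_0,\tau]}v'$ on successive intervals, shows that $v=v'$ up to $\tau$.

(ii) Let $\varrho$ be real, bounded and Lipschitz on $\R^d$. We apply It\^o's formula in the
triple $H^1\subset L^2\subset H^{-1}$ \cite[Theorem 4.2.5]{LR15} to $|\varrho v|_2^2$. The
nonlinearity drops out, because $F_{K,R}(v)$ is pointwise a real multiple of $v$. The It\^o
correction cancels the term $-\frac12|\vf|^2v$. What remains is
\[
 d|\varrho v|_2^2=-4\ve\operatorname{Im}\int\varrho\,\bar v\,\nabla\varrho\cdot\nabla v\,d\xi\,ds
 +2\Big(\int\varrho^2|v|^2\re\vf\,d\xi\Big)\cdot dB .
\]
The stochastic integral is a martingale, since $v\in\Lo2L^\infty(I;L^2)$. The choice $\varrho=1$
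proves the first claim. For the second, take $\varrho=\min\{\langle\xi\rangle^\delta,n\}$, so
that $|\nabla\varrho|\le1$. Take expectations, apply the Cauchy--Schwarz inequality, and let
$n\to\infty$. The same argument applies to the linear equation.

(iii) By \eqref{duh}, $\|\mathcal Dv\|_{k,I}\le C_Ta\|v\|_{k,I}$. For $a$ small this term can be
absorbed, and \eqref{stri} gives both estimates for $r=2$. For $E\in\F_{s_0}$ the process
$1_Ev$ solves the same equation on $I$. Hence the estimates hold conditionally on $\F_{s_0}$,
and the conditional Jensen inequality gives them for $1\le r\le2$. \epf

\pf{Proof of Proposition \ref{maximal}} Let $v_n$ solve the truncated equation with
$(K,R)=(n,R_0)$ and $v_n(0)=x$. Put
\[
 \tau_n=\inf\{s:\ N_n(v_n(s))\ge R_0\}\wedge n .
\]
On $[0,\tau_n]$ the process $v_n$ solves \eqref{equ}, and it also solves the truncated equation
with any $K\ge n$. By uniqueness, $v_{n+1}=v_n$ on $[0,\tau_n]$ and $\tau_{n+1}\ge\tau_n$. This
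defines $\tau^*$ and $u$.

Let $u'$ be a solution on $[0,\tau]$. It agrees with $v_n$ until $N_n(u')$ reaches $R_0$. Its
range is compact in $L^p$, so almost surely $\sup_{[0,\tau]}N_n(u')<R_0$ and $n>\tau$ for large
$n$. For such $n$ we have $\tau<\tau_n$ and $u'=u$ on $[0,\tau]$. In particular
$\tau_n<\tau^*$ for every $n$.

Finally, on $\{\tau^*<\infty\}$ we have $N_n(u(\tau_n))\ge R_0$ for all $n>\tau^*$. If $\al$ is
energy-subcritical, choose $m>p$ with $H^1\subset L^m$. Then
\[
 R_0^p\le n^{p-m}|u(\tau_n)|_m^m\le Cn^{p-m}|u(\tau_n)|_{H^1}^m ,
\]
and therefore $|u(\tau_n)|_{H^1}\to\infty$. \epf

\end{document}
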